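\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\var}{var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{step}{Step}

\title{Survival of blockades in diffusive annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Random walkers on $\Z^d$ annihilate with each other and with stationary blockades. Junge, Ortiz San Miguel, Reeves, and Rivera S\'anchez raised the problem of proving a phase transition for this diffusive counterpart of ballistic annihilation. We show that there is none: against a Poisson field of walkers, blockades survive at every density $p>0$ and in every dimension. On $\Z$ the survival probability is $p^{3+o(1)}$. A transition does appear on $\Z$ if colliding walkers annihilate with probability less than $0.5864\ldots$ and coalesce otherwise. We find this threshold and the critical exponent explicitly, also for clusters of blockades. The case of pure coalescence answers a question of Ahn, Junge, Lyu, Reeves, Richey, and Sivakoff.
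\end{abstract}

\maketitle

\section{Introduction}

In three-velocity \emph{ballistic annihilation}, particles on the line move left, move right, or stand still, and every collision destroys both participants. The stationary particles are called \emph{blockades}. Physicists predicted that blockades survive exactly when their initial proportion exceeds $1/4$ \cite{DRFP,KRL}. This was proved by Haslegrave, Sidoravicius, and Tournier \cite{HST}. Junge, Ortiz San Miguel, Reeves, and Rivera S\'anchez \cite{JORR} then allowed clusters of blockades and computed the threshold from the mean and variance of the cluster size.

Ballistic motion was introduced as a simplification of diffusion, and the last of the open problems in \cite{JORR} is to establish a phase transition when the mobile particles perform random walk instead. The classical theory of diffusion-limited annihilation \cite{BL,CRS} does not apply. There, like particles ignore each other, so the difference of the two densities is conserved and locates the critical point. When walkers destroy each other this conservation law is lost. So is monotonicity, since an extra walker may either kill a blockade or save one.

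A related problem was posed by Ahn, Junge, Lyu, Reeves, Richey, and Sivakoff \cite{AJLRRS}, whose walkers coalesce with each other. That system is monotone, but it was not known whether its transition is nontrivial. Their Question~4 and the discussion after it single out the case of $\Z$ with stationary blockades.

We treat both problems within one family, in which colliding walkers annihilate with probability $\alpha$ and coalesce otherwise. The answers are opposite. At $\alpha=1$ blockades survive however rare they are, while at $\alpha=0$ there is a genuine transition on $\Z$. We determine where the behavior changes.

\subsection{Notation}

Fix $d\ge1$, numbers $p,\lambda\in(0,1]$ and $\alpha\in[0,1]$, and a random variable $X$ with values in $\{1,2,\dots\}$. Independently at each site of $\Z^d$, place a \emph{cluster} of blockades with probability $p$. Cluster sizes are independent copies of $X$. Each remaining site independently receives a \emph{walker} with probability $\lambda$.

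Walkers perform rate one simple random walks. When one jumps onto another, both vanish with probability $\alpha$, and otherwise they merge into one. When a walker jumps onto a nonempty cluster, it vanishes together with one blockade.

Let $S(t)$ be the probability that the origin holds a blockade at time $t$, given that it does at time $0$. Set
\[
\theta(p)=\lim_{t\to\infty}S(t),\qquad p_c=\inf\{p:\theta(p)>0\}.
\]

We call the system \emph{dilute} if $\lambda\le 1/(1+\alpha)$. This includes $\lambda\le1/2$ for all $\alpha$, and $\lambda=1$ for $\alpha=0$. It also includes Poisson numbers of walkers with any mean $\nu$, because after they react at time $0$ a site is occupied with probability $(1-e^{-(1+\alpha)\nu})/(1+\alpha)$.

Assume that $r=\lim_k\P(X>k)^{1/k}$ exists. For bounded clusters $r=0$. The parameters enter our results through
\[
s=\max\Big(\lambda,\frac1{1+\alpha}\Big),\qquad \beta=s(1-r).
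\]
The function
\begin{equation}\label{eq:kappa}
\kappa(\beta)=\frac2{\pi^2}\Big(\arccos\frac{1-2\beta}{\sqrt2}\Big)^2-\frac18
\end{equation}
increases continuously from $\kappa(0)=0$ to $\kappa(1)=1$, with $\kappa(1/2)=3/8$. It equals $1/2$ at
\[
\beta_c=\frac12-\frac1{\sqrt2}\cos\frac{\sqrt5\,\pi}4=0.6303\ldots.
\]
Throughout, $C$ denotes a constant that may change from line to line and never depends on $p$.

\subsection{Results}

\begin{theorem}\label{thm:main}
The following hold, with asymptotics taken as $p\downarrow0$.
\begin{enumerate}[label=(\roman*)]
\item If $d\ge2$ and $\beta<1$, then $\theta(p)>0$ for all $p>0$, and $\theta(p)\ge p^{\beta/(1-\beta)+o(1)}$.
\item If $d=1$ and $\beta<\beta_c$, then $\theta(p)>0$ for all $p>0$. In the dilute case,
\[
\theta(p)=p^{\frac{2\kappa(\beta)}{1-2\kappa(\beta)}+o(1)}.
\]
\item If $d=1$, $\beta>\beta_c$, and the system is dilute, then $0<p_c\le1/2$. Moreover $\theta$ is nondecreasing, so it vanishes below $p_c$ and is positive above $p_c$.
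\end{enumerate}
\end{theorem}

The first corollary addresses the problem from \cite{JORR}.

\begin{corollary}\label{cor:ann}
Let $\alpha=1$, so that every collision is a mutual annihilation. Suppose that $d=1$ and $\lambda<\beta_c$, or that $d\ge2$ and $\lambda<1$. Then $p_c=0$ for every cluster law. For single blockades on $\Z$ and $\lambda\le 1/2$, we have $\theta(p)=p^{3+o(1)}$.
\end{corollary}

Enough coalescence restores the transition.

\begin{corollary}\label{cor:alpha}
For the dilute system on $\Z$ with single blockades, $p_c>0$ if $\alpha<\alpha_c$ and $p_c=0$ if $\alpha>\alpha_c$, where $\alpha_c=\beta_c^{-1}-1=0.5864\ldots$.
\end{corollary}

The case $\alpha=0$, $\lambda=1$ is the system of \cite{AJLRRS} with unlimited coalescence and stationary blockades. Their critical density of walkers is the supremum of a set of densities at which blockades survive (see the proof of \cite[Theorem 1]{AJLRRS}). By Corollary~\ref{cor:alpha} it is less than $1$, which answers their question on $\Z$.

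The dependence on the cluster law is quite unlike the ballistic case. There, $p_c>0$ exactly when the variance is finite \cite{JORR}. Here it is the exponential decay rate of the tail that matters.

\begin{corollary}
Let $d=1$ and $\alpha=0$. Every bounded cluster law has $p_c>0$. Every geometric cluster law with mean greater than $1/\beta_c=1.5864\ldots$ has $p_c=0$.
\end{corollary}

\subsection{Discussion}

Consider one blockade alone among the walkers. For $X=1$, its survival is the \emph{persistence} problem of statistical physics, also studied as the problem of an immobile impurity \cite{KBR}. On $\Z$, Derrida, Hakim, and Pasquier \cite{DHP} found the exponent \eqref{eq:kappa} in the language of the Potts model with $q=1/(1-\beta)$ states. FitzGerald, Tribe, and Zaboronski \cite{FTZ} proved it for Brownian particles. In higher dimensions the predicted exponent for annihilating walks is $1/2$ \cite{Cardy}.

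On $\Z$, then, a lone cluster survives to time $t$ with probability about $t^{-\kappa(\beta)}$, while the density of walkers is of order $t^{-1/2}$. If $\kappa(\beta)<1/2$, even rare blockades should eventually outnumber the walkers. Bray and O'Donoghue \cite{BO} observed that the spatial distribution of persistent sites changes at this same value $\kappa=1/2$.

In those works the persistent sites are passive. Blockades are not, since each one removes a walker and so alters the fate of the others. This feedback is of order one just when the two densities become comparable, which is when survival is decided. Our contribution is to control it. We show that other blockades never push the survival probability below the lone-cluster bound, and we bound how much they can help.

\subsection{Proof Overview}

Section~\ref{sec:coupling} hides the walkers inside a coalescing system. It is classical that annihilating walks are a thinning of coalescing walks \cite{Arratia}, and a similar device is used in \cite{AJLRRS}. The new point is that the thinning remains independent when blockades are present, provided that a coalescing particle is deleted whenever it meets a blockade, whether or not it is a real walker. An unknown thinning variable is then never examined twice. In the dilute case the result is a monotone system in which a blockade withstands each impact with a fixed probability. As noted in \cite{JORR}, such a blockade is a geometric cluster.

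Section~\ref{sec:pers} bounds the survival probability of a lone cluster from below. With the coupling, this gives survival at every density.

Section~\ref{sec:exp} proves the matching upper bound on $\Z$. We sum over minimal sets of clusters that can keep the origin alive. Each isolated group in such a set must either outlast the walkers around it or leave a lasting hole among them. These events occur in disjoint space-time shells, so their costs multiply, and each gap of length $g$ in the set costs about $g^{-2\kappa(\beta)}$. Whether this cost is summable decides the phase diagram. Section~\ref{sec:proof} puts the pieces together.

\subsection{Further Questions}

Our coupling needs randomness in the initial walkers. It does not cover $\alpha=1$ with every site occupied, nor $\alpha=1$ and $\lambda\ge\beta_c$ on $\Z$. We expect Corollary~\ref{cor:ann} to hold there too. We also expect the exponent in Theorem~\ref{thm:main}(i) to be sharp in the dilute case, but we prove only the lower bound.

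We do not know whether $p_c=0$ at $\beta=\beta_c$. Proposition~\ref{prop:upper} shows that in the dilute case $\theta(p)$ then vanishes faster than any power of $p$.

\section{Coupling}\label{sec:coupling}

For each ordered pair of neighboring sites, draw arrows from the first to the second at the times of a Poisson process of rate $1/(2d)$. The \emph{path} from a space-time point follows the arrows forward in time. Paths are random walks that coalesce when they meet. Let $\xi_t$ be the set of positions at time $t$ of all paths started at time $0$, and let $c(t)=\P(0\in\xi_t)$.

A \emph{hit} is a time at which some path, started at time $0$ away from the origin, first reaches the origin. Write $N(u,v)$ for the number of hits in $(u,v]$.

We also need an auxiliary \emph{trap model}, defined when the system is dilute. Take independent variables $\zeta_x$ and $G_x$, where $\zeta_x$ is Bernoulli$(\lambda/s)$ and
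\begin{equation}\label{eq:G}
\P(G_x>n)=\P(X>\Bin(n,s)).
\end{equation}
Each site is independently a \emph{trap} with probability $p$. Put $\sigma_0(x)=-G_x$ at traps and $\sigma_0(x)=\zeta_x$ elsewhere. An arrow from $x$ to $x'$ acts simultaneously by
\begin{equation}\label{eq:update}
\sigma(x)\mapsto\min(\sigma(x),0),\qquad
\sigma(x')\mapsto\min\big(\sigma(x')+\mathbf 1\{\sigma(x)=1\},\,1\big).
\end{equation}
A site with $\sigma=1$ holds a \emph{carrier}, and a trap is \emph{alive} while $\sigma<0$. Thus carriers coalesce, and the trap at $x$ absorbs the first $G_x$ that arrive. The maps \eqref{eq:update} are nondecreasing in $\sigma$. Adding traps or deleting carriers therefore prolongs the life of every trap.

\begin{proposition}\label{prop:coupling}
For all $p$ and $t$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item $S(t)\ge\P\big(X>\Bin(N(0,t),s)\big)$, where $X$ is independent of the binomial variable.
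\item In the dilute case, $S(t)$ is the probability that a trap at the origin is alive at time $t$ in the trap model. In particular $\theta$ is nondecreasing in $p$.
\item $\theta(p)\ge S(t)-w(t)/p$, where $w(t)\le c(t)$ is the density of walkers at time $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let carriers follow the arrows and coalesce, and mark each as \emph{real} or not. A merged carrier is real if exactly one of its parents was real. If both were, it is real with probability $1-\alpha$. If neither was, it is not real. A carrier that jumps onto a nonempty cluster is absorbed, and it removes a blockade if and only if it is real. The real carriers and the blockades then evolve as in the original system.

The state at a given site and time depends on finitely many initial sites, almost surely. So it suffices to prove (a) and (b) with finitely many carriers and then pass to the limit.

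Condition on all arrows, on the initial clusters, and on the initial positions of the carriers. Reveal a mark only when its carrier is absorbed. The revealed information determines the positions of the remaining carriers and the contents of the clusters. We claim that, given this information, the remaining marks are independent.

This follows by induction over the jumps. Revealing one mark and deleting its carrier does not affect the others. Merging two carriers that are real with probabilities $m_1,m_2$ gives a carrier that is real, independently of the rest, with probability
\[
m_1+m_2-(1+\alpha)m_1m_2 .
\]
This expression is affine in each variable. Its values at the corners of $[0,s]^2$ are $0$, $s$, and $2s-(1+\alpha)s^2\le s$. Hence the property that all marks have probability at most $s$ is preserved. If $s=1/(1+\alpha)$, so is the property that they all have probability exactly $s$.

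For (a), start a carrier at every site without a cluster and make it real with probability $\lambda\le s$. A cluster at the origin can absorb carriers only at hits, and the hits are determined by the arrows. Each hit removes a blockade with conditional probability at most $s$. So the number removed by time $t$ is dominated by $\Bin(N(0,t),s)$.

For (b), start carriers with probability $\lambda/s$ and make them real with probability $s$. Every absorption now removes a blockade with conditional probability exactly $s$. We may therefore decide the removals by independent coins attached to the clusters. The number of absorptions needed to empty a cluster has the law \eqref{eq:G}, which gives the trap model.

For (c), walkers follow paths, so $w(t)\le c(t)$. By translation invariance, walkers jump into and out of the origin at the same mean rate. Therefore $-w'$ is at least the mean rate at which blockades are removed from the origin. The expected number removed after time $t$ is thus at most $w(t)$, and it is at least $p(S(t)-\theta(p))$.
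\end{proof}

\section{Persistence}\label{sec:pers}

Put $\kappa_1=\kappa$, and put $\kappa_d(\beta)=\beta$ for $d\ge2$. In this section we establish the following estimate, which involves no blockades.

\begin{proposition}\label{prop:lower}
For $0<\beta<1$ we have $\E(1-\beta)^{N(0,t)}\ge t^{-\kappa_d(\beta)-o(1)}$ as $t\to\infty$.
\end{proposition}

We use two results from the literature. Let $\tau$ be the time at which a simple random walk first visits the origin. Let $e(t)$ be the probability that $\tau>t$ for a walk started next to the origin.

\begin{fact}[Bramson and Griffeath \cite{BG}]\label{fact:BG}
As $t\to\infty$,
\[
c(t)\sim\begin{cases}(\pi t)^{-1/2},&d=1,\\ \log t/(\pi t),&d=2,\\ 1/(e(\infty)t),&d\ge3.\end{cases}
\]
\end{fact}

The classical asymptotics of $e(t)$ are $\sqrt{2/(\pi t)}$ for $d=1$ and $\pi/\log t$ for $d=2$. So $t\,c(t)e(t)$ is bounded in every dimension, and it tends to $1$ for $d\ge2$. By time reversal,
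\begin{equation}\label{eq:range}
\sum_{x\ne0}\P_x(\tau\in dt)=e(t)\,dt .
\end{equation}

\begin{fact}[FitzGerald, Tribe, and Zaboronski {\cite[Sections 2 and 3]{FTZ}}]\label{fact:FTZ}
Start coalescing Brownian motions from every point of $(0,\infty)$ and absorb them at $0$. Let $\cN(u,v)$ be the number of absorptions in $(u,v]$. For $0<\beta<1$,
\[
\E(1-\beta)^{\cN(1,R)}=R^{-\kappa(\beta)/2+o(1)}\qquad\text{as }R\to\infty.
\]
\end{fact}

In \cite{FTZ} the absorption times are shown to form a Pfaffian process, which has the $\operatorname{sech}$ kernel in the variable $\frac12\log u$. The expectation above is the Fredholm Pfaffian of this kernel multiplied by $\beta$, whose asymptotics are given by \cite[Theorem 1]{FTZ}.

We first collect moment bounds. Write $(n)_k=n(n-1)\cdots(n-k+1)$. If $\E(V)_k\le m^k$ for all $k$, then
\begin{equation}\label{eq:moments}
\P(V\ge2)\le m^2\qquad\text{and}\qquad \E Z^V\le e^{(Z-1)m}\quad\text{for all }Z\ge1 .
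\end{equation}
Part (a) below is a known correlation inequality \cite{Arratia,BK}. We include its short proof.

\begin{lemma}\label{lem:moments}
Let $k\ge1$.
\begin{enumerate}[label=(\alph*)]
\item $\P(x_1,\dots,x_k\in\xi_t)\le c(t)^k$ for distinct sites $x_1,\dots,x_k$.
\item $\E(N(u,v))_k\le(C(v-u)/u)^k$ for $1\le u<v$.
\item Let $d=1$, and let $D$ be the number of sites occupied at time $t$ by the paths started at time $0$ from an interval of length $\ell$. Then $\E(D-1)_k\le(\ell c(t))^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A^i_u$ be the set of sites at time $t-u$ whose paths are at $x_i$ at time $t$. These sets are disjoint, each evolves as a voter model, and $x_i\in\xi_t$ exactly when $A^i_t\neq\emptyset$. Let $\phi_u(A)$ be the probability that a voter model started from $A$ is nonempty at time $u$. This is increasing in $A$, and each $\phi_{t-u}(A^i_u)$ is a martingale in $u$. An arrow changes at most two of the sets. If it changes two, it enlarges one and shrinks the other. Simultaneous jumps of the martingales thus have opposite signs, so their product is a supermartingale. Compare its expectations at $u=0$ and $u=t$.

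(b) Hits are the absorption times of coalescing walks absorbed at the origin. At time $u/2$ these walks occupy a subset of $\xi_{u/2}\setminus\{0\}$. From then on, realize them by independent walks, deleting one of the two at each meeting. Given $\xi_{u/2}$, the count $N(u,v)$ is then dominated by a sum of independent Bernoulli variables indexed by $x\in\xi_{u/2}$, with means $h_x=\P_x(u/2<\tau\le v-u/2)$. By (a) and \eqref{eq:range},
\[
\E(N(u,v))_k\le\Big(c(u/2)\sum_xh_x\Big)^k\le\big(c(u/2)e(u/2)(v-u)\big)^k .
\]

(c) The variable $D-1$ counts the edges $\{i,i+1\}$ of the interval whose two paths have not met by time $t$. On $\Z$, the paths are dual to coalescing walks on $\Z+\frac12$ that run backward from time $t$. An edge is counted exactly when a dual walk is at $i+\frac12$ at time $0$. Apply (a) to the dual walks.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $d=1$. Select each positive site independently with a fixed positive probability, and let $N^+$ count the hits made by paths from selected sites. For fixed $R>1$, $N^+(T,RT)$ converges in law to $\cN(1,R)$ as $T\to\infty$.
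\end{lemma}

\begin{proof}
Let $J(u)$ be the largest nonnegative site whose path has reached $0$ by time $u$. There is a hit in $(u,v]$ exactly when $(J(u),J(v)]$ contains a selected site.

Trace the arrows backward. This shows that $J(u_1),\dots,J(u_m)$ are the positions at time $0$ of coalescing random walks on $\{0,1,\dots\}$, reflected at $0$, and started backward from $0$ at times $u_1,\dots,u_m$. The Brownian system has the same description in terms of coalescing reflected Brownian motions, by the corresponding duality \cite{TW}.

Fix a finite partition of $(1,R]$ and dilate it by $T$. By the invariance principle, the backward walks started at the partition points converge jointly with their meeting times. Two that have not met end at distance of order $\sqrt T$, so there is a selected site between them with probability tending to $1$. Hence the number of cells containing a hit converges in law to its Brownian analogue.

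By Lemma~\ref{lem:moments}(b), the probability that some cell contains two hits is at most a constant times the mesh, uniformly in $T$. Along refining partitions with vanishing mesh, the Brownian cell count increases to $\cN(1,R)$. This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:highd}
Let $d\ge2$, $R>1$, and $0<\beta<1$. Then
\[
\liminf_{T\to\infty}\E(1-\beta)^{N(T,RT)}\ge R^{-\beta}.
\]
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. Put $h(x)=\P_x(\tau\le\delta u)$ and $W_u=\sum_{x\in\xi_u\setminus\{0\}}h(x)$. By \eqref{eq:range} and Fact~\ref{fact:BG},
\[
\E W_u=c(u)\int_0^{\delta u}e(v)\,dv\longrightarrow\delta\qquad\text{as }u\to\infty .
\]

Let $q_v$ be the transition kernel of the walk, and let $\mathcal G_v(x)=\int_0^vq_{v'}(x,0)\,dv'$. The strong Markov property gives $h(x)\le\mathcal G_{2\delta u}(x)/\mathcal G_{\delta u}(0)$. By Lemma~\ref{lem:moments}(a),
\[
\var W_u\le c(u)\sum_xh(x)^2\le\frac{c(u)}{\mathcal G_{\delta u}(0)^2}\int_0^{4\delta u}v\,q_v(0,0)\,dv .
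\]
This is $O(1/\log u)$ for $d=2$ and $O(u^{-1/2})$ for $d\ge3$. So $W_u\to\delta$ in $L^1$.

Given the arrows up to time $u$, the mean of $N(u,(1+\delta)u)$ is at most $W_u$. Since $(1-\beta)^n\ge1-\beta n$, for $u\ge T$ we obtain
\[
\E(1-\beta)^{N(T,(1+\delta)u)}\ge(1-\beta\delta)\,\E(1-\beta)^{N(T,u)}-o(1).
\]
Take $1+\delta=R^{1/m}$ and apply this $m$ times. The limit inferior is at least $(1-\beta\delta)^m$, which tends to $R^{-\beta}$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $z=1-\beta$ and fix $\eps\in(0,1)$. For every sufficiently large $M\ge4$, and then all sufficiently large $T$,
\begin{equation}\label{eq:block}
\E z^{N(T,(M-1)T)}\ge M^{-\kappa_d(\beta)-\eps}.
\end{equation}
For $d\ge2$ this is Lemma~\ref{lem:highd}. For $d=1$, hits from the left and from the right are independent, so it follows from Lemma~\ref{lem:limit} and Fact~\ref{fact:FTZ}.

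Restarting paths from all sites at some time can only add later hits. Put $t_k=M^k$. Restarting at $t_k$ gives $N(2t_k,t_{k+1})\le U_k$, where $U_k$ has the law of $N(t_k,(M-1)t_k)$. The $U_k$ are independent, because they use disjoint time intervals.

For $k\ge1$, restarting at $t_k/2$ gives $N(t_k,2t_k)\le V_k$, where $V_k$ has the law of $N(t_k/2,3t_k/2)$. Put $V_0=N(0,2)$, which is dominated by a Poisson variable. The $V_k$ are also independent of each other. With $Z=e^{4/\eps}$, Lemma~\ref{lem:moments}(b) gives $\E Z^{V_k}\le C_\eps$, where $C_\eps$ does not depend on $M$. If $M\ge C_\eps$, then
\[
\P\Big(\sum_{k<K}V_k>\eps K\log M\Big)\le(C_\eps M^{-4})^K\le M^{-3K}.
\]

For $t_{K-1}<t\le t_K$ we have $N(0,t)\le\sum_{k<K}(U_k+V_k)$. Therefore
\[
\E z^{N(0,t)}\ge z^{\eps K\log M}\Big(\prod_{k<K}\E z^{U_k}-M^{-3K}\Big).
\]
By \eqref{eq:block}, the right side is at least a positive constant times $t^{-\kappa_d(\beta)-\eps-\eps\log(1/z)}$ for large $t$. Let $\eps\downarrow0$.
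\end{proof}

\section{Expansion}\label{sec:exp}

Throughout this section $d=1$, the system is dilute, and $\beta>0$. We work in the trap model and prove the following upper bound.

\begin{proposition}\label{prop:upper}
For each $\gamma\in(0,2\kappa(\beta))$ there is a constant $C$ such that, for $t\ge1$,
\[
p\sum_{1\le g\le\sqrt t}g^{-\gamma}\le\frac1C\qquad\Longrightarrow\qquad S(t)\le Ct^{-\gamma/2}.
\]
\end{proposition}

Fix $\rho>1$ with $1-1/\rho<\beta$ and $\gamma<2\kappa(1-1/\rho)$. In particular $\gamma<2$. For each $r'>r$, \eqref{eq:G} gives $\P(G_0>n)\le C(1-s+sr')^n$. Since $1-s+sr=1-\beta<1/\rho$, it follows that $\E\rho^{G_0}<\infty$.

Call a path \emph{launched} if it starts at time $0$ from a site $x$ with $\zeta_x=1$. Let $B(y,L)=[y-L,y+L]\times[0,L^2]$. We use integers $M\ge6$ and $n\ge1$, chosen below. For $L$ a multiple of $M^n$, put $b=M^{-n}L$ and call $B(0,ML)\setminus B(0,L)$ the \emph{shell}. We attach two random variables to it, both defined from the paths alone, with no traps present.

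The first counts carriers sent across the center. Consider launched paths that start to the right of $L$ and reach $-b$ without leaving the shell. Stop each of them at $-b$. Let $H^+$ be the largest number of these stopped paths that are pairwise disjoint in space-time. Define $H^-$ by reflection, and put $H=H^++H^-$.

The second records whether a hole at the center gets repaired. Say that the shell \emph{mends} if there are a time $T\in[L^2,M^2L^2]$ and launched paths $\pi^-$ and $\pi^+$ with the following properties.
\begin{itemize}
\item The path $\pi^-$ starts to the left of $-L$, the path $\pi^+$ starts to the right of $L$, and both stay in the shell up to time $T$.
\item Every path started at time $L^2$ between $\pi^-(L^2)$ and $\pi^+(L^2)$ has joined $\pi^-$ or $\pi^+$ by time $T$.
\end{itemize}
Let $F$ be the indicator that the shell does not mend.

Both $H$ and $F$ are determined by the arrows whose tails lie in the shell and by the $\zeta_x$ with $(x,0)$ in the shell.

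\begin{lemma}\label{lem:shell}
There are $M$, $n$, and $j_0\ge n$ such that, for all $L=M^j$ with $j\ge j_0$,
\[
\E\rho^{-H}\le\tfrac13M^{-\gamma}\qquad\text{and}\qquad\E F\le\tfrac13M^{-\gamma}.
\]
\end{lemma}

\begin{proof}
Write $\kappa'=\kappa(1-1/\rho)$ and choose $\eps>0$ with
\begin{equation}\label{eq:eps}
\gamma<(2-4\eps)\kappa'-2\eps\log\rho .
\end{equation}
We take $M$ large, then $n$ large, then $L$ large. Put $R=M^\eps L$ and $T=M^{2-2\eps}L^2$, and round positions to integers where needed.

Let $\pi^\pm$ be the launched paths that start nearest to the origin outside $(-R,R)$ on either side. Let $\mathcal E$ be the event that both of the following hold:
\begin{itemize}
\item each $\pi^\pm$ stays within $R/2$ of $\pm R$ up to time $L^2$;
\item the paths from $\pm ML/2$ move less than $ML/4$ up to time $T$.
\end{itemize}
By Gaussian tail bounds, $\P(\mathcal E^c)\le M^{-2}$ when $M$ and then $L$ are large. Paths do not cross. So on $\mathcal E$, every launched path starting from $R\le|x|\le ML/2$ stays in the shell up to time $T$.

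If $\mathcal E$ occurs and $F=1$, then the paths started at time $L^2$ from $[-2R,2R]$ occupy at least three sites at time $T$. Lemma~\ref{lem:moments}(c) and \eqref{eq:moments} give
\[
\E F\le M^{-2}+\big(4R\,c(T-L^2)\big)^2\le CM^{-2+4\eps}.
\]
By \eqref{eq:eps}, this is at most $M^{-\gamma}/3$ for large $M$.

We turn to $H$. An \emph{arrival} is a time in $(R^2,T/2]$ at which a launched path, started to the right of $b$, first reaches $b$. Let $A^+$ be the number of arrivals, and define $A^-$ by reflection. These two variables are independent. By Lemma~\ref{lem:limit}, each converges in law to $\cN(1,M^{2-4\eps}/2)$ as $L\to\infty$.

Let $D^+$ be the number of sites occupied at time $R^2$ by the paths started from $[0,R]$. Paths that make different arrivals are apart at time $R^2$. So all but at most $D^+$ arrivals are made by launched paths starting at or beyond $R$. Lemma~\ref{lem:moments}(c) and \eqref{eq:moments} with $Z=e^{3/\eps}$ show that, for large $M$,
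\[
\P(D^+>\eps\log M)\le M^{-2}.
\]

For small $\eta>0$, let $\mathcal E^+$ be the event that both of the following hold:
\begin{itemize}
\item any two arrivals are more than $\eta L^2$ apart;
\item the path leaving $b$ at each arrival reaches $-b$ within time $\eta L^2$.
\end{itemize}
Cover $(R^2,T/2]$ by overlapping intervals of length $2\eta L^2$. By Lemma~\ref{lem:moments}(b), the first condition fails with probability at most $C_M\eta$. The same lemma gives $\E A^+\le C_M$. By the strong Markov property, the second condition then fails with probability at most $C_Mb/(L\sqrt\eta)=C_MM^{-n}/\sqrt\eta$. Choose $\eta$ and then $n$ so that $\mathcal E^+$ fails with probability at most $M^{-2}$.

On $\mathcal E\cap\mathcal E^+$, pick one launched path starting at or beyond $R$ for each of at least $A^+-D^+$ arrivals. Since it reaches $b$ by time $T$, it starts to the left of $ML/2$. It therefore stays in the shell until it reaches $-b$. It does so before the next chosen path reaches $b$, so the stopped paths are disjoint. Thus $H^+\ge A^+-D^+$.

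The same argument applies on the left. With Fact~\ref{fact:FTZ}, we get
\begin{align*}
\limsup_{L\to\infty}\E\rho^{-H}
&\le M^{2\eps\log\rho}\Big(\E\rho^{-\cN(1,M^{2-4\eps}/2)}\Big)^2+5M^{-2}\\
&=M^{2\eps\log\rho-(2-4\eps)\kappa'+o(1)}+5M^{-2},
\end{align*}
where $o(1)$ vanishes as $M\to\infty$. The lemma now follows from \eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $M,n,j_0$ as in Lemma~\ref{lem:shell}. Put $L_j=M^j$, $\ell=\lfloor\sqrt t\rfloor$, and $I=(-\ell,\ell)\cap\Z$.

For a set $Y$ with $0\in Y\subseteq I$, let $\sigma^Y$ be the trap model on $I$ whose traps are exactly the sites of $Y$, with carriers deleted when they leave $I$. All these processes use the same arrows and the same $\zeta$ and $G$. Call $Y$ \emph{minimal} if $\sigma^Y_t(0)<0$ and no proper subset of $Y$ containing $0$ has this property.

Deleting carriers prolongs the life of the origin. So if the origin is alive at time $t$ in the full trap model, then the set of traps contains a minimal set. Minimality of $Y$ is independent of which sites are actually traps. Hence
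\begin{equation}\label{eq:union}
S(t)\le\sum_Yp^{|Y|-1}\,\P(Y\text{ is minimal}).
\end{equation}

Fix $Y$ and put $\bar Y=Y\cup\{-\ell,\ell\}$. For $y\in\bar Y\setminus\{-\ell\}$, let $g(y)\le\ell$ be the distance from $y$ to the preceding point of $\bar Y$. A pair $(y,j)$ is a \emph{candidate} if $j\ge j_0$ and $g(y)>3L_{j+1}$. A candidate is \emph{crowded} if $\bar Y$ meets $(y+L_{j-n},\,y+3L_{j+1}]$.

Let $\mathcal U$ be the set of candidates that are not crowded and satisfy $\ell\notin[y,y+L_{j-n}]$. The \emph{group} of $(y,j)\in\mathcal U$ is $\Gamma=Y\cap[y,y+L_{j-n}]$. No other point of $\bar Y$ lies within $3L_{j+1}$ of $y$. The shell of $(y,j)$ is $B(y,L_{j+1})\setminus B(y,L_j)$. It lies in $(-\ell,\ell)\times[0,t]$, and it carries translates $H_{y,j}$ and $F_{y,j}$ of the variables above, with $b=L_{j-n}$.

\begin{step}\label{step:disjoint}
The shells of distinct pairs in $\mathcal U$ are disjoint.
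\end{step}

Take $(y,j)$ and $(y',j')$ with $j\le j'$. The claim is clear if $y=y'$. If $y$ is outside the group of $(y',j')$, then $|y-y'|>3L_{j'+1}$, so the outer boxes are disjoint. If $y\neq y'$ is in that group, then $3L_{j+1}<g(y)\le y-y'\le L_{j'-n}$. In this case $B(y,L_{j+1})\subseteq B(y',L_{j'})$.

\begin{step}\label{step:count}
$|\mathcal U|\ge\sum_{y\in\bar Y\setminus\{-\ell\}}\log_Mg(y)-\log_M\ell-C|Y|$.
\end{step}

Each $y$ belongs to at least $\log_Mg(y)-j_0-2$ candidates. For a given $j$, at most one candidate has $\ell\in[y,y+L_{j-n}]$. At most $\log_M\ell$ values of $j$ occur. It remains to count the crowded candidates.

Let $K(h)$ be the least number of closed intervals of length $h$ that cover $\bar Y$. It is attained by the greedy cover from the left. In the greedy cover with $h=L_{j-n}$, every candidate $(y,j)$ begins a new interval at $y$. If it is crowded, the next interval begins within $3L_{j+1}$ of $y$, and so not at another candidate of level $j$. These two intervals fit inside one interval of length $L_{j+2}$.

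The number of crowded candidates of level $j$ is therefore at most $K(L_{j-n})-K(L_{j+2})$. Since $K\le|\bar Y|$, the sum over $j$ telescopes to at most $(n+2)|\bar Y|$.

\begin{step}\label{step:cost}
$\P(Y\text{ is minimal})\le C^{|Y|}M^{-\gamma|\mathcal U|}$.
\end{step}

Suppose that $Y$ is minimal, and consider $\sigma^Y$. Call $(y,j)\in\mathcal U$ \emph{active} if some trap of its group is alive at time $L_{j+1}^2$. Call it \emph{spent} if none is alive at time $L_j^2$. Otherwise call it \emph{expiring}.

An expiring pair is determined by the last trap of its group to die. Indeed, the time of that death determines $j$, and groups of the same level are disjoint. So at most $|Y|$ pairs are expiring.

Let $(y,j)$ be active, and let $z\in\Gamma$ be alive at time $L_{j+1}^2$. Each path counted by $H_{y,j}$ holds a carrier until it first meets a live trap. This trap belongs to $\Gamma$, and the meeting happens after time $L_j^2$ and no later than the first visit of the path to $z$. Paths from the same side are disjoint. Paths from opposite sides are separated by $z$ until they are absorbed. Hence $\Gamma$ absorbs at least $H_{y,j}$ carriers during $(L_j^2,L_{j+1}^2]$. Different pairs concern disjoint groups or disjoint time intervals, so
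\begin{equation}\label{eq:budget}
\sum_{(y,j)\text{ active}}H_{y,j}\le\sum_{y\in Y}G_y .
\end{equation}

Let $(y,j)$ be spent. Then $0\notin\Gamma$, because the origin is alive at time $t$. We claim that $F_{y,j}=1$. Suppose instead that the shell mends, with paths $\pi^\pm$ and time $T\le t$. Compare $\sigma^Y$ with $\sigma^{Y\setminus\Gamma}$. Initially they differ only on $\Gamma$, which lies between the two paths.

Up to time $T$, the only sites of $Y$ that $\pi^\pm$ can visit are those of $\Gamma$. They can do so only after time $L_j^2$, when these traps are dead. So both paths hold carriers in both processes. A carrier cannot cross either path without merging into it. By induction over the arrows, the two processes agree outside the open interval $(\pi^-(u),\pi^+(u))$ at every time $u\le T$.

At time $T$ this interval contains no live trap. By the definition of mending, it contains no carrier either. The two processes thus agree everywhere from time $T$ on. Then $\sigma_t^{Y\setminus\Gamma}(0)<0$, which contradicts minimality and proves the claim.

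Combining these facts with \eqref{eq:budget} gives
\[
\mathbf 1\{Y\text{ is minimal}\}\le\prod_{y\in Y}\rho^{G_y}\;\sum_{\text{labelings}}\;\prod_{\text{active}}\rho^{-H_{y,j}}\prod_{\text{spent}}F_{y,j}.
\]
The sum is over the at most $3^{|\mathcal U|}$ deterministic labelings of $\mathcal U$ by the three types in which at most $|Y|$ pairs are expiring. For each labeling the factors are independent, by Step~\ref{step:disjoint}. Lemma~\ref{lem:shell} bounds the expectation of the right side by
\[
(\E\rho^{G_0})^{|Y|}\,3^{|\mathcal U|}\big(\tfrac13M^{-\gamma}\big)^{|\mathcal U|-|Y|}=\big(3M^\gamma\,\E\rho^{G_0}\big)^{|Y|}M^{-\gamma|\mathcal U|}.
\]

\begin{step}
The sum \eqref{eq:union} satisfies the bound in the proposition.
\end{step}

By Steps~\ref{step:count} and~\ref{step:cost},
\[
\P(Y\text{ is minimal})\le C^{|Y|}\,\ell^\gamma\prod_{y\in\bar Y\setminus\{-\ell\}}g(y)^{-\gamma}.
\]
The set $Y$ is determined by its gaps, and the gaps on each side of the origin sum to $\ell$. So
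\[
S(t)\le C\ell^\gamma\Big(\sum_{m\ge0}(Cp)^m\sum_{g_0+\dots+g_m=\ell}\;\prod_{i=0}^mg_i^{-\gamma}\Big)^2 .
\]
Among $g_0,\dots,g_m$, some gap is at least $\ell/(m+1)$. Choose its index, and sum freely over the other gaps. This yields
\[
S(t)\le C\ell^{-\gamma}\Big(\sum_{m\ge0}(m+1)^{1+\gamma}\Big(Cp\sum_{g\le\ell}g^{-\gamma}\Big)^m\Big)^2 .
\]
The series is bounded when $Cp\sum_{g\le\ell}g^{-\gamma}\le1/2$, which finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
We begin with survival. Put $\delta_1=1/2$, and $\delta_d=1$ for $d\ge2$, so that $c(t)=t^{-\delta_d+o(1)}$. The hypotheses of (i) and (ii) say exactly that $\kappa_d(\beta)<\delta_d$.

If $r>0$, take $r'\in(0,r)$. If $r=0$, take $r'=0$. In either case $\P(X>k)\ge C^{-1}(r')^k$ for all $k\ge0$, with the convention $0^0=1$. Proposition~\ref{prop:coupling}(a) gives
\[
S(t)\ge C^{-1}\,\E\big(1-s(1-r')\big)^{N(0,t)}.
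\]
Fix $\eps>0$ with $2\eps<\delta_d-\kappa_d(\beta)$, and take $r'$ close enough to $r$. By Proposition~\ref{prop:lower}, there is a $t_\eps$, independent of $p$, such that
\[
S(t)\ge t^{-\kappa_d(\beta)-\eps}\qquad\text{and}\qquad c(t)\le t^{-\delta_d+\eps}\qquad\text{for }t\ge t_\eps .
\]

Apply Proposition~\ref{prop:coupling}(c) at
\[
t=\max\Big(t_\eps,\ (2/p)^{1/(\delta_d-\kappa_d(\beta)-2\eps)}\Big).
\]
At this time $c(t)/p\le\frac12t^{-\kappa_d(\beta)-\eps}$, so $\theta(p)\ge\frac12t^{-\kappa_d(\beta)-\eps}>0$. This holds for every $p>0$. Letting $p\downarrow0$ and then $\eps\downarrow0$ gives
\[
\theta(p)\ge p^{\kappa_d(\beta)/(\delta_d-\kappa_d(\beta))+o(1)}.
\]
This proves (i), as well as the positivity and the lower bound in (ii).

The upper bound in (ii) is trivial for $\beta=0$. For $0<\beta<\beta_c$, take $0<\gamma<2\kappa(\beta)<1$. Then $\sum_{g\le\sqrt t}g^{-\gamma}\le Ct^{(1-\gamma)/2}$. For small $p$, Proposition~\ref{prop:upper} therefore applies with $t=(Cp)^{-2/(1-\gamma)}$, and gives
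\[
\theta(p)\le S(t)\le Cp^{\gamma/(1-\gamma)}.
\]
Let $\gamma\uparrow2\kappa(\beta)$.

For (iii), take $1<\gamma<2\kappa(\beta)$. Now $\sum_gg^{-\gamma}<\infty$. So for all sufficiently small $p$, Proposition~\ref{prop:upper} applies at every $t\ge1$, and $\theta(p)=0$. Proposition~\ref{prop:coupling}(c) at $t=0$ gives $\theta(p)\ge1-(1-p)/p$, which is positive for $p>1/2$. Monotonicity is part of Proposition~\ref{prop:coupling}(b).
\end{proof}

The corollaries follow by computing $\beta$. For Corollary~\ref{cor:ann}, the survival argument with $r'=0$ applies to every cluster law, whether or not the limit $r$ exists. The exponent there is $2\kappa(\frac12)/(1-2\kappa(\frac12))=3$.

\end{document}
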